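\documentclass{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{definition}
\newtheorem{dfs}{Definition}[section]
\newtheorem{remss}[dfs]{Remarks}

\theoremstyle{plain}
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{cors}[dfs]{Corollary}

\newcommand{\vi}{\ensuremath{\mathcal{V}\mathrm{I}}}
\newcommand{\dr}{\mathrm{dr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cf}{\mathrm{C}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\KK}{\mathrm{KK}}

\begin{document}

\title[Villadsen algebras without classification]{Regularity for Villadsen algebras of the first type \\ without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toms and Winter proved that six regularity properties coincide for simple Villadsen algebras of the first type, and that real rank zero forces all six. Their proof reaches bounded dimension growth through Gong's reduction theorem, and approximate divisibility through the Elliott--Gong--Li classification. We give a short proof of the whole theorem which uses no reduction or classification theorem. One elementary family of representations of $\Cf(X)$ gives approximate divisibility almost at once. The same family gives an explicit decomposition of the connecting maps, from which we build an inductive system with spectra of dimension at most three.
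\end{abstract}

\maketitle

\section{Introduction}

Elliott's programme seeks to classify simple nuclear C$^*$-algebras by $\mathrm{K}$-theory and traces. One of its landmarks is the case of unital approximately homogeneous (AH) algebras of very slow dimension growth. This comes in two parts: Gong's reduction theorem, a paper of some two hundred pages which lowers the dimension of the building blocks to three (\cite{G}), and the isomorphism theorem of Elliott, Gong, and Li (\cite{EGL}). Some restriction on dimension is needed. Villadsen used rapidly growing products of spheres to produce perforation in $\mathrm{K}_0$ (\cite{V}), and Toms turned this construction into a counterexample to Elliott's conjecture (\cite{To1}).

In \cite{TW}, Toms and Winter determined which of Villadsen's algebras are well behaved. They showed that $\mathcal{Z}$-stability, strict comparison, finite decomposition rank, slow dimension growth, bounded dimension growth, and approximate divisibility all select the same subclass. Their theorem led to the Toms--Winter conjecture, and much of it is now a special case of deeper results. For AH algebras one has the work of Winter, Toms, and Lin (\cite{W2}, \cite{To3}, \cite[Section 11]{Lin}), and the proof of the conjecture has recently been completed (\cite{Th}, \cite{EHSSTW}; see also \cite{OAI}). Every route known to us, however, obtains bounded dimension growth and approximate divisibility from Gong's theorem or from classification. Dadarlat, Phillips, and Toms found a direct proof of $\mathcal{Z}$-stability which covers the well-behaved Villadsen algebras, but they cite these same algebras as examples whose bounded dimension growth requires classification theory (\cite[Remark 6.2]{DPT}).

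Here we prove the theorem of \cite{TW} without that machinery. The proof rests on two observations about a sufficiently dense finite sum $\sigma$ of point evaluations of $\Cf(X)$. First, $\sigma$ is close to $\id \oplus \rho$ for some homomorphism $\rho$, so that
\[
\id^{\oplus t} \oplus \sigma^{\oplus L} \approx \id^{\oplus (t+L)} \oplus \rho^{\oplus L}.
\]
Both multiplicities on the right are large, and approximate divisibility follows. Second, one and the same $\sigma$ allows us to write, for every $t$,
\[
\id^{\oplus t} \oplus \sigma \approx (\text{a homomorphism factoring through } \Cf[0,1]) \oplus R,
\]
where $R$ is a homomorphism no larger than $\sigma$. This does the work of the decomposition theorem of \cite{G}, and we prove it by writing down a formula. Since the size of $R$ does not depend on $t$, the remaining reduction of dimension needs no uniform estimates, and a soft homotopy argument suffices.

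The negative half of the theorem becomes shorter too. We witness the failure of comparison by a projection. Decomposition rank can then be handled in a paragraph, in place of the long comparison lemma for positive elements in \cite[Section 6]{TW}.

Several ideas below are borrowed. The division into two cases and the sharing out of point evaluations among co-ordinate projections come from \cite[Section 5]{TW}. The Chern class argument is Villadsen's, and our test elements resemble those of Elliott, Li, and Niu (\cite[Section 3]{ELN}). Lemma \ref{drcomp} is a form of Winter's \cite[Proposition 3.7]{W1}, and its proof owes something to Robert (\cite{Rob}). The existence of $\rho$ is due to Elliott, Gong, Lin, and Pasnicu (\cite{EGLP}; see also \cite{D}). Lemma \ref{homotopy}, and the use of a $\KK$-equivalence with a three-dimensional complex, are from Dadarlat's reduction theorem for real rank zero (\cite{D}; see also \cite{G2}). We prove each of these statements in the form needed. To our knowledge, the direct proof of approximate divisibility, the formula in Lemma \ref{split}, and the resulting proof of bounded dimension growth are new.

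Section 2 fixes notation and states the facts from $\KK$-theory that we quote. Section 3 states the theorem and reduces it to five propositions, which are proved in Sections 4 to 8.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries and notation}

\subsection{Regularity properties}
Let $A$ be a separable, unital, and nuclear C$^*$-algebra. An {\it AH decomposition} presents $A$ as the limit of a sequence of finite direct sums of algebras $p\Mat_r(\Cf(X))p$, with $X$ compact metrisable and $p$ a projection. If the numbers $\dim X$ are bounded in some decomposition, then $A$ has {\it bounded dimension growth}. If in some decomposition the largest ratio $\dim X/\mathrm{rank}\, p$ at each stage tends to zero, then $A$ has {\it slow dimension growth}.

We call $A$ {\it $\mathcal{Z}$-stable} if it absorbs the Jiang--Su algebra tensorially, and {\it approximately divisible} if for each $n$ it admits an approximately central sequence of unital $*$-homomorphisms from $\Mat_n \oplus \Mat_{n+1}$. Its {\it decomposition rank} $\dr A$ is at most $n$ if $\id_A$ is a pointwise limit of compositions $\varphi\psi$ of completely positive contractions through finite-dimensional algebras $D^{(0)} \oplus \cdots \oplus D^{(n)}$, with $\varphi$ of order zero on each $D^{(c)}$ (\cite{KW}).

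For positive matrices $a,b$ over $A$, write $a \precsim b$ if $v_k^*bv_k \to a$ for some sequence $(v_k)$, and put $d_\tau(a) = \lim_k \tau(a^{1/k})$ for $\tau$ in the tracial state space $\mathrm{T}(A)$. {\it Strict comparison} means that $a \precsim b$ whenever $d_\tau(a) < d_\tau(b)$ for all $\tau$. Since quasitraces on $A$ are traces (\cite{Haa}), this is the definition used in \cite{TW}.

\subsection{Maps into matrix algebras}
Homomorphisms preserve adjoints, and are unital when their domain is. The {\it size} of a unital completely positive (u.c.p.) map $\theta: \Cf(X) \to \Mat_k(\Cf(Y))$ is $|\theta| = k$. We use the same symbol for the matrix amplifications of $\theta$, so that such maps can be composed. A continuous map $\lambda: Y \to X$ gives the homomorphism $\lambda^*(f) = f \circ \lambda$ of size one.

An {\it evaluation} is a map $\sigma(f) = \mathrm{diag}(f(x_1), \ldots, f(x_k))$, whose values we regard as constant functions on any convenient space. Thus $\theta\sigma$ is unitarily equivalent to $\sigma^{\oplus |\theta|}$. For a finite set $F \subseteq \Cf(X)$, we write $\theta \approx_{F,\epsilon} \theta'$ if the two maps have a common codomain containing a unitary $u$ with
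\[
\|u\theta(f)u^* - \theta'(f)\| < \epsilon, \quad f \in F.
\]

\subsection{Two descriptions of $\KK$}
This subsection is used only in Section 6. Its spaces are pointed finite CW complexes, and $\Cf_0(X)$ consists of the functions vanishing at the base point. We quote two homotopy-theoretic results.

\begin{thms}[Dadarlat--Loring (\cite{DL})]\label{DL}
If $X$ is connected and $D$ is separable, then the natural map from homotopy classes of asymptotic morphisms $\Cf_0(X) \to D \otimes \mathcal{K}$ to $\mathrm{E}(\Cf_0(X),D) = \KK(\Cf_0(X),D)$ is a bijection.
\end{thms}

\begin{thms}[Segal (\cite{S}), Dadarlat--N\'emethi (\cite{DN})]\label{DN}
For connected $Y$ there is a reduced cohomology theory $X \mapsto kk_*(X,Y)$ with
\[
kk_0(X,Y) = \varinjlim_r \, [\Cf_0(Y), \Mat_r(\Cf_0(X))], \qquad kk_n(\mathrm{S}^a,Y) = \widetilde{ku}_{n+a}(Y),
\]
where the brackets denote homotopy classes of homomorphisms. Taking $\KK$-classes defines a morphism of cohomology theories $\chi: kk_*(X,Y) \to \KK_*(\Cf_0(Y),\Cf_0(X))$. On spheres it is the natural map from the connective to the periodic $\mathrm{K}$-homology of $Y$.
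\end{thms}

Call $Y$ {\it elementary} if it is a finite wedge of spheres $\mathrm{S}^m$ and Moore spaces $\mathrm{S}^m \cup_q e^{m+1}$, with $m \in \{1,2\}$ and $q \geq 1$. Elementary spaces have dimension at most three, and every pair of finitely generated abelian groups is the reduced $\mathrm{K}$-theory of one of them. We need the following known consequence of Theorem \ref{DN}.

\begin{cors}\label{realise}
If $Y$ is elementary and $X$ is connected, then every element of $\KK(\Cf_0(Y),\Cf_0(X))$ is the class of a homomorphism $\Cf_0(Y) \to \Mat_r(\Cf_0(X))$.
\end{cors}

\begin{proof}
The coefficient groups $ku_n$ and $\mathrm{K}_n$ are torsion free and agree for $n \geq -1$, while $ku_n = 0$ for $n<0$. On each wedge summand of $Y$, the map $\widetilde{ku}_n(Y) \to \widetilde{\mathrm{K}}_n(Y)$ is therefore $ku_{n-m} \to \mathrm{K}_{n-m}$ or its reduction modulo $q$. So when $X = \mathrm{S}^a$ with $a \geq 1$, the map $\chi$ is bijective in degrees $n \geq 0$ and injective in degree $-1$. By the five lemma, this property survives the attachment of a cell of positive dimension. Up to homotopy, $X$ is built from a point by attaching such cells.
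\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\vi$ algebras and the main result}

\subsection{Villadsen algebras of the first type}

\begin{dfs}[\cite{TW}]
A {\it $\vi$ algebra} with {\it seed space} $X$ is the limit $A$ of a unital system $(A_i,\phi_i)$ of the following kind: $A_i = \Mat_{m_i}(\Cf(X_i))$, where $X_1 = X$ and $X_{i+1}$ is a finite Cartesian power of $X_i$, and $\phi_i$ is the amplification of a direct sum of maps $\lambda^*$, each {\it eigenvalue map} $\lambda: X_{i+1} \to X_i$ being a co-ordinate projection or a constant. Such a system is a {\it standard decomposition} of $A$.
\end{dfs}

The composite $\phi_{i,j}: A_i \to A_j$ has the same form. Let $M_{i,j}$ be the number of its eigenvalue maps, counted with multiplicity, and let $N_{i,j}$ be the number of distinct co-ordinate projections among them.

\subsection{The main theorem}

\begin{thms}[{Toms--Winter (\cite[Theorem 3.4]{TW})}]\label{main}
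For a simple, infinite-dimensional $\vi$ algebra $A$ whose seed space is a compact finite-dimensional CW complex, the following properties are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal{Z}$-stability;
\item[(ii)] strict comparison of positive elements;
\item[(iii)] finite decomposition rank;
\item[(iv)] slow dimension growth as an AH algebra;
\item[(v)] bounded dimension growth as an AH algebra;
\item[(vi)] approximate divisibility.
\end{enumerate}
All of them hold if $A$ has real rank zero.
\end{thms}

Infinite dimensionality is tacit in \cite{TW}, since a matrix algebra satisfies (iii) but not (i). Like that paper, we take as known the general implications
\begin{equation}\label{known}
\mathrm{(vi)} \Rightarrow \mathrm{(i)} \Rightarrow \mathrm{(ii)}, \qquad
\mathrm{(v)} \Rightarrow \mathrm{(iv)} \Rightarrow \mathrm{(ii)}, \qquad
\mathrm{(v)} \Rightarrow \mathrm{(iii)}.
\end{equation}
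The first two are from \cite{TW2} and \cite[Corollary 4.6]{R}, the third holds because $A$ has no finite-dimensional representations, and the last two are from \cite{To2} and \cite{KW}. None depends on classification. We do not use the implication $\mathrm{(v)} \Rightarrow \mathrm{(vi)}$ of \cite{EGL2}, which does.

The seed space $X$, being compact, is a finite complex. If $\dim X = 0$, or if infinitely many $\phi_i$ have only constant eigenvalue maps, then $A$ is AF. It then satisfies (v) and (vi) (\cite{BKR}), and the theorem follows. After discarding finitely many stages, we may therefore make the following assumption for the rest of the paper:
\begin{quote}
$A$ is as in Theorem \ref{main}, $\dim X \geq 1$, and $N_{i,i+1} \geq 1$ for every $i$.
\end{quote}
In particular the $\phi_i$ are injective, and we view each $A_i$ as a subalgebra of $A$.

\begin{lms}\label{dense}
If $U \subseteq X_i$ is open and nonempty, then for all large $j$ some eigenvalue map of $\phi_{i,j}$ is a constant in $U$. In particular, $M_{i,j} \to \infty$ as $j \to \infty$.
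\end{lms}

\begin{proof}
Shrink $U$ so that it misses a point $x$, and take $f \neq 0$ supported in $U$. By simplicity, $\phi_{i,j}(f)$ is full in $A_j$ for large $j$, and so is nonzero at $(x,\ldots,x)$. The co-ordinate projections contribute nothing at that point.
\end{proof}

Both $N_{i,j}$ and $M_{i,j}$ are multiplicative under composition, so $N_{i,j}/M_{i,j}$ decreases to
\[
\gamma_i = \prod_{l \geq i} \frac{N_{l,l+1}}{M_{l,l+1}}.
\]
Put $\gamma = \gamma_1$. If $\gamma = 0$, then every $\gamma_i$ is zero. If $\gamma>0$, then $\gamma_i \to 1$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\gamma = 0$, then (vi) and (v) hold by Propositions \ref{appdiv} and \ref{bdg}, and \eqref{known} gives all six properties. If $\gamma>0$, then (ii) and (iii) fail by Propositions \ref{ob} and \ref{infdr}, and by \eqref{known} all six fail. In the latter case $A$ does not have real rank zero, by Proposition \ref{rr}.
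\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Villadsen's obstruction for a projection}

We begin with the failure of comparison. Only one copy of each co-ordinate projection enters the Chern class computation. Everything else is placed inside a small trivial bundle.

\begin{props}\label{ob}
Suppose that $\gamma>0$. For each $n \geq 1$ there are a projection $p$ and a positive contraction $b$ in $A$ such that $\tau(p) < \tau(b)$ for all $\tau \in \mathrm{T}(A)$, but $p \not\precsim b^{\oplus n}$. In particular, $A$ does not have strict comparison.
\end{props}

\begin{proof}
Put $k = 2n$. The space $X_i$ contains a cube of dimension $N_{1,i} \geq \gamma M_{1,i}$, and $M_{1,i} \to \infty$. We can thus choose $i$ so that $X_i$ contains a copy $P$ of $\mathbb{CP}^k$, $m_i \geq 2(k+1)$, and
\[
k(k+1)(1-\gamma_i) < 1.
\]
Let $q: P \to \Mat_{k+1}$ be the projection onto the tautological line bundle $L$. The positive matrices of (unnormalised) trace one form a compact convex set, so $q$ extends to a continuous map from $X_i$ into that set. Regard $b = q \oplus q$ as an element of $A_i$, and let $p \in A_i$ be a constant projection of rank one. Then $\tau(p) = 1/m_i$ and $\tau(b) = 2/m_i$ for every $\tau$.

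Suppose that $p \precsim b^{\oplus n}$. Then $\|v^*\phi_{i,j}(q^{\oplus k})v - \phi_{i,j}(p)\| < 1$ for some $j>i$ and some matrix $v$ over $\Cf(X_j)$. Write $M = M_{i,j}$ and $N = N_{i,j}$. At each point, $\phi_{i,j}(q^{\oplus k})^{1/2}v$ maps the range of $\phi_{i,j}(p)$, a trivial bundle of rank $M$, injectively into the range of $\phi_{i,j}(q^{\oplus k})$.

Restrict to the copy of $P^N$ in $X_j$ on which the $N$ distinct co-ordinate projections $\pi_1,\ldots,\pi_N$ take values in $P$ and the other co-ordinates are fixed. Each of the remaining $M-N$ eigenvalue maps contributes a block of size $k(k+1)$. Writing $\theta_r$ for the trivial bundle of rank $r$, we obtain an embedding
\[
\theta_M \hookrightarrow E \oplus \theta_J, \qquad E = \bigoplus_{l=1}^N \pi_l^*(L)^{\oplus k}, \qquad J = k(k+1)(M-N) < M.
\]
A complement of $\theta_M$ has the same Chern classes as $E$, and has rank $kN+J-M < kN$. Hence $c_{kN}(E) = 0$. But $c_{kN}(E) = \prod_l \pi_l^*(c_1(L)^k)$ generates the top cohomology of $P^N$, a contradiction.

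The last assertion follows because $d_\tau(p) = \tau(p) < \tau(b) \leq d_\tau(b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Approximate divisibility}

This section constructs the family of representations on which both of our positive results depend, and deduces the first of them.

\subsection{A family of representations}\label{cubes}
Let $Z$ be a finite CW complex. It is a neighbourhood retract in some $\mathbb{R}^d$ (\cite[Corollary A.10]{Hat}), so there is a retraction $r: W \to Z$ from a finite union $W$ of closed cubes of a grid. We take $W$ connected if $Z$ is. A map $\Cf(W) \to \Mat_k(\Cf(W))$ yields a map $\Cf(Z) \to \Mat_k(\Cf(Z))$ on precomposing with $r^*$ and restricting to $Z$. This operation preserves the identity, evaluations, homomorphisms, and approximate unitary equivalences. It is therefore enough to prove Corollary \ref{complement} and Lemma \ref{split} below for $W$.

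Given a finite set $F \subseteq \Cf(W)$ and $\epsilon>0$, subdivide and rescale so that the grid is $\mathbb{Z}^d$ and each $f \in F$ varies by less than $\epsilon/2$ on each cube. Faces of cubes will also be called cubes. Let $V = W \cap \mathbb{Z}^d$, and let $\sigma_V$ be the evaluation $\sigma_V(f)\delta_v = f(v)\delta_v$ on $\mathbb{C}^V$. The vector
\[
\xi(x) = \sum_{v \in V} \prod_{l=1}^d (1-|x_l-v_l|)_+^{1/2} \, \delta_v, \quad x \in W,
\]
has norm one, and lies in $\mathbb{C}^{V \cap Q}$ whenever $x$ lies in the cube $Q$.

\begin{lms}\label{family}
There is a point-norm continuous family $(T_x)_{x \in W}$ of representations of $\Cf(W)$ on $\mathbb{C}^V$ such that
\begin{enumerate}
\item[(a)] $T_x(f)\xi(x) = f(x)\xi(x)$ for all $f \in \Cf(W)$;
\item[(b)] $\|T_x(f) - \sigma_V(f)\| < \epsilon$ for all $f \in F$;
\item[(c)] $T_v = \sigma_V$ for $v \in V$.
\end{enumerate}
\end{lms}

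\begin{proof}
Define $T$ on $V$ by (c). We extend it over the skeleta of $W$, maintaining (a) and the following condition:
\begin{enumerate}
\item[$(*)$] if $x$ lies in a cube $Q$, then $T_x$ agrees with $\sigma_V$ on $\mathbb{C}^{V \setminus Q}$, and its restriction to $\mathbb{C}^{V \cap Q}$ factors through $\Cf(Q)$.
\end{enumerate}
If $(*)$ holds for $x$ and $Q$, then it holds for $x$ and every cube containing $Q$.

Suppose that $T$ is defined on $\partial Q$. For $x \in Q$, a representation satisfying (a) and $(*)$ for $Q$ amounts to a representation of $\Cf(Q)$ on $\mathbb{C}^{V \cap Q} \ominus \mathbb{C}\xi(x)$. These spaces form a trivial bundle over $Q$, of rank $m$, say. We must therefore extend a map $\partial Q \to \mathrm{Hom}(\Cf(Q),\Mat_m)$ to $Q$. This is possible, since a contraction of $Q$ induces a contraction of $\mathrm{Hom}(\Cf(Q),\Mat_m)$.

Finally, $(*)$ implies (b): on $\mathbb{C}^{V \cap Q}$, both $T_x(f)$ and $\sigma_V(f)$ are within $\epsilon/2$ of the scalar $f(x)$.
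\end{proof}

\begin{cors}\label{complement}
For a finite set $F \subseteq \Cf(Z)$ and $\epsilon>0$, there are an evaluation $\sigma$ and a homomorphism $\rho$ from $\Cf(Z)$ into matrices over $\Cf(Z)$ with $\sigma \approx_{F,\epsilon} \id \oplus \rho$.
\end{cors}

\begin{proof}
Take $Z = W$ and $\sigma = \sigma_V$, and fix $v \in V$. The entries of $\xi(x)$ are nonnegative, so the reflection in $(\delta_v + \xi(x))^\perp$ is continuous in $x$ and sends $\delta_v$ to $-\xi(x)$. By (a) it conjugates $T$ to a homomorphism $\id \oplus \rho$. Now apply (b).
\end{proof}

\subsection{Sharing out the point evaluations}
When $\gamma = 0$, there are enough constants to give each distinct eigenvalue map its own copy of any prescribed evaluation.

\begin{lms}\label{share}
Suppose that $\gamma = 0$. Given an evaluation $\sigma$ of $\Cf(X_i)$, a finite set $F \subseteq \Cf(X_i)$, and $\epsilon>0$, there is $j>i$ such that
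\[
\phi_{i,j} \approx_{F,\epsilon} \bigoplus_{\lambda \in \mathcal{E}} \lambda^*(\id^{\oplus t_\lambda} \oplus \sigma),
\]
where $\mathcal{E}$ is a finite set of co-ordinate projections and constant maps $X_j \to X_i$, and each $t_\lambda \geq 1$.
\end{lms}

\begin{proof}
Choose a finite set $S \subseteq X_i$ which contains the points of $\sigma$, and is so dense that moving any point to a nearest point of $S$ changes each $f \in F$ by less than $\epsilon$. Move the constant eigenvalue maps of $\phi_{i,j}$ in this way. By Lemma \ref{dense} there is $j_0$ such that, for $j>j_0$, each point of $S$ then occurs at least $M_{j_0,j} = M_{i,j}/M_{i,j_0}$ times. The set $\mathcal{E}$ of distinct eigenvalue maps now has $N_{i,j} + |S|$ elements. Since $\gamma_i = 0$ and $M_{i,j} \to \infty$, we have $M_{j_0,j} > |\mathcal{E}| \cdot |\sigma|$ for large $j$. We can then set aside $|\mathcal{E}|$ copies of $\sigma$ without exhausting any member of $\mathcal{E}$.
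\end{proof}

\begin{props}\label{appdiv}
If $\gamma = 0$, then $A$ is approximately divisible.
\end{props}

\begin{proof}
Fix $n$ and $\epsilon>0$, and let $F$ consist of the matrix entries of a finite subset of some $A_i$. Take $\sigma$ and $\rho$ from Corollary \ref{complement}, and apply Lemma \ref{share} to $\sigma^{\oplus n^2}$. This gives
\[
\phi_{i,j} \approx_{F,2\epsilon} \bigoplus_{\lambda \in \mathcal{E}} \Big( (\lambda^*)^{\oplus (t_\lambda + n^2)} \oplus (\lambda^*\rho)^{\oplus n^2} \Big).
\]
Every multiplicity on the right is at least $n^2$, and so is a nonnegative integer combination of $n$ and $n+1$. The right hand side thus commutes with a unital image of $\Mat_n \oplus \Mat_{n+1}$. Conjugating back and tensoring with the unit of $\Mat_{m_i}$, we obtain a homomorphism $\Mat_n \oplus \Mat_{n+1} \to A_j$ which maps contractions to elements commuting with the given subset to within $4m_i\epsilon$. Since $\epsilon$ was arbitrary, the proposition follows.
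\end{proof}

Together with \eqref{known} and Proposition \ref{ob}, this already proves the equivalence of (i), (ii), and (vi).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounded dimension growth}

In view of Lemma \ref{share}, our task is to factor $\id^{\oplus t} \oplus \sigma$ approximately through spaces of small dimension. The difficulty is that $\sigma$ must be chosen before $t$, and the first lemma of this section removes it.

\subsection{Splitting off an interval}

\begin{lms}\label{split}
Each connected finite CW complex $Z$ admits a continuous surjection $\ell_Z: [0,1] \to Z$ with the following property. For a finite set $F \subseteq \Cf(Z)$ and $\epsilon>0$, there is an evaluation $\sigma$ such that, for every $t \geq 0$,
\[
\id^{\oplus t} \oplus \sigma \approx_{F,\epsilon} \Lambda\ell_Z^* \oplus R
\]
for some homomorphisms $\Lambda: \Cf[0,1] \to \Mat_t(\Cf(Z))$ and $R: \Cf(Z) \to \Mat_{|\sigma|}(\Cf(Z))$.
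\end{lms}

The idea is to round the $s$th copy of the identity to a vertex, which can be done continuously away from some thin walls. On the walls we borrow an eigenvector from a copy of $\sigma_V$. Parallel walls for different $s$ are disjoint, so $d$ copies of $\sigma_V$ serve for all $s$.

\begin{proof}
We work on $W$, in the notation of Subsection \ref{cubes}. Fix a Peano curve $\ell$ onto $W$, and put $\ell_Z = r \circ \ell$. Let $\sigma = \sigma_V \otimes 1_d$, acting on $\mathbb{C}^V \otimes \mathbb{C}^d$.

Choose open intervals $J_1, \ldots, J_t$ with disjoint closures in $(0,1)$. Let $c_s: \mathbb{R} \to \mathbb{R}$ be a continuous nondecreasing function which fixes the integers and is integer valued off $J_s + \mathbb{Z}$. Then
\[
\mu_s(x) = (c_s(x_1), \ldots, c_s(x_d))
\]
maps each cube into itself. Let $C_s$ be the closed set of points of $W$ with no co-ordinate in $J_s + \mathbb{Z}$. On $C_s$ the map $\mu_s$ is locally constant with values in $V$, so it lifts through $\ell$. By Tietze's theorem there is a continuous $h_s: W \to [0,1]$ such that $\nu_s = \ell \circ h_s$ agrees with $\mu_s$ on $C_s$.

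Next choose continuous functions $g_s: \mathbb{R} \to [0,1]$ with disjoint supports and with $g_s = 1$ on $J_s + \mathbb{Z}$. Let $w_s(x) \in \mathbb{C}^d$ be the vector $(g_s(x_1), \ldots, g_s(x_d))$, divided by its norm if that norm exceeds one. The vectors $w_1(x), \ldots, w_t(x)$ are orthogonal, and $w_s(x)$ is a unit vector when $x \notin C_s$. On $\mathbb{C}^t \oplus (\mathbb{C}^V \otimes \mathbb{C}^d)$, define
\[
\Phi_x(f) = \bigoplus_{s=1}^t f(\mu_s(x)) \ \oplus \ \Big( \sigma(f) + \sum_{s=1}^t \big( T_{\nu_s(x)}(f) - \sigma_V(f) \big) \otimes w_s(x)w_s(x)^* \Big).
\]
The $s$th term of the last sum vanishes on $C_s$, by Lemma \ref{family}(c). In the terms which remain at a given point, the $w_s(x)w_s(x)^*$ are orthogonal projections. Hence $\Phi$ is a homomorphism. By Lemma \ref{family}(b), and since $\mu_s$ preserves cubes, it is within $\epsilon$ of $\id^{\oplus t} \oplus \sigma$ on $F$.

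Let $e_1, \ldots, e_t$ be the standard basis of $\mathbb{C}^t$. The vectors
\[
\eta_s(x) = \sqrt{1 - \|w_s(x)\|^2} \; e_s + \xi(\nu_s(x)) \otimes w_s(x)
\]
are orthonormal and continuous in $x$, and
\[
\Phi_x(f)\eta_s(x) = f(\nu_s(x))\eta_s(x).
\]
Indeed, off $C_s$ the first summand of $\eta_s$ vanishes and Lemma \ref{family}(a) applies. On $C_s$, the points $\mu_s(x)$ and $\nu_s(x)$ are the same vertex $v$, we have $\xi(v) = \delta_v$, and $\Phi_x(f)$ multiplies both summands by $f(v)$.

The vectors $e_s + \eta_s(x)$ are real, nonzero, and mutually orthogonal. The product of the reflections in their orthogonal complements is a continuous unitary sending each $e_s$ to $-\eta_s(x)$. It conjugates $\Phi$ to $\nu_1^* \oplus \cdots \oplus \nu_t^* \oplus R$, with $R$ a homomorphism of size $|\sigma|$. Take $\Lambda = h_1^* \oplus \cdots \oplus h_t^*$.
\end{proof}

\subsection{Approximate morphisms}
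Let $Z$ and $Y$ be finite CW complexes. An {\it approximate morphism} is a sequence of u.c.p.\ maps $\theta_n: \Cf(Z) \to \Mat_{k_n}(\Cf(Y))$ with $\|\theta_n(fg) - \theta_n(f)\theta_n(g)\| \to 0$ for all $f,g$. A homomorphism is regarded as a constant sequence. Write $(\theta_n) \equiv (\theta_n')$ if, for every finite $F$ and $\epsilon>0$ and all sufficiently large $n$, there are evaluations $\sigma, \sigma'$ with
\[
\theta_n \oplus \sigma \approx_{F,\epsilon} \theta_n' \oplus \sigma'.
\]
This is an equivalence relation.

\begin{lms}\label{homotopy}
Let $\theta_n: \Cf(Z) \to \Mat_{k_n}(\Cf(Y \times [0,1]))$ be an approximate morphism, and let $\theta_n^s$ be its restriction to $Y \times \{s\}$. Then $(\theta_n^0) \equiv (\theta_n^1)$.
\end{lms}

\begin{proof}
Take $\sigma \approx_{F,\epsilon} \id \oplus \rho$ from Corollary \ref{complement}. As $n \to \infty$, the image under $\theta_n$ of the implementing unitary approaches the unitary group. So for large $n$,
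\[
\sigma^{\oplus k_n} \approx_{F,\epsilon} \theta_n^s \oplus \theta_n^s\rho, \quad s \in [0,1].
\]
Fix such an $n$, and choose maps $\psi_0 = \theta_n^0, \psi_1, \ldots, \psi_m = \theta_n^1$ along the path, with consecutive ones within $\epsilon$ on $F$. Then
\begin{align*}
\psi_0 \oplus \sigma^{\oplus mk_n} & \approx_{F,\epsilon} \psi_0 \oplus \bigoplus_{l=1}^m (\psi_l \oplus \psi_l\rho) \\
& \cong \psi_m \oplus \bigoplus_{l=1}^m (\psi_{l-1} \oplus \psi_l\rho) \approx_{F,2\epsilon} \psi_m \oplus \sigma^{\oplus mk_n}. \qedhere
\end{align*}
\end{proof}

Now let $Z$ and $Y$ be pointed and connected. An asymptotic morphism $(\Theta_t): \Cf_0(Z) \to \Cf_0(Y) \otimes \mathcal{K}$ gives an approximate morphism as follows. By the Choi--Effros theorem, we may take the $\Theta_t$ to be completely positive contractions. Compress $\Theta_n$ to $\Mat_{k_n}(\Cf_0(Y))$, with $k_n$ so large that the error tends to zero pointwise, and extend unitally to $\Cf(Z)$. Different choices agree asymptotically after adding evaluations at the base point, so the result is well defined up to $\equiv$.

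The same construction applies to a homotopy. By Theorem \ref{DL} and Lemma \ref{homotopy}, each class in $\KK(\Cf_0(Z),\Cf_0(Y))$ therefore determines an approximate morphism up to $\equiv$. Call a homomorphism {\it based} if it is the unital extension of a homomorphism $\Cf_0(Z) \to \Mat_k(\Cf_0(Y))$. By construction, the class of a based homomorphism determines that homomorphism, and the assignment respects composition on either side with based homomorphisms.

\subsection{Reduction of one building block}
Call a homomorphism $\kappa$ from $\Cf(Y_\kappa)$ into matrices over $\Cf(Z)$ {\it admissible} if $Y_\kappa = [0,1]$, or if $Y_\kappa$ is elementary and $\kappa$ is injective.

\begin{lms}\label{block}
Let $Z$ be a connected finite CW complex of positive dimension, let $F \subseteq \Cf(Z)$ be finite, and let $\epsilon>0$. Let finitely many admissible homomorphisms $\kappa$ into matrices over $\Cf(Z)$ be given, with finite sets $G_\kappa \subseteq \Cf(Y_\kappa)$. Then there are an elementary space $Y$, a u.c.p.\ map $\beta: \Cf(Z) \to \Mat_k(\Cf(Y))$, and an evaluation $\sigma$ such that
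\begin{enumerate}
\item[(a)] each $\beta\kappa$ is within $\epsilon$ of a homomorphism on $G_\kappa$;
\item[(b)] for every $t \geq 1$ there are admissible homomorphisms $\alpha$ and $\Lambda$, defined on $\Cf(Y)$ and $\Cf[0,1]$ respectively, with
\[
\id^{\oplus t} \oplus \sigma \approx_{F,2\epsilon} \alpha\beta \oplus \Lambda\ell_Z^*.
\]
\end{enumerate}
\end{lms}

\begin{proof}
Choose an elementary $Y$ with the same $\mathrm{K}$-groups as $Z$. By the Universal Coefficient Theorem (\cite[Section 7]{RS}), $\Cf_0(Y)$ and $\Cf_0(Z)$ are $\KK$-equivalent. Corollary \ref{realise} realises the equivalence by a based homomorphism $\alpha_0$ from $\Cf(Y)$ into matrices over $\Cf(Z)$. We make $\alpha_0$ injective, without changing its class, by adding the homomorphism induced by a composite of based surjections $Z \to [0,1] \to Y$. Let $(\beta_n)$ be the approximate morphism determined by the inverse class, so that $(\alpha_0\beta_n) \equiv \id$.

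Suppose that $Y_\kappa$ is elementary. Since $Y_\kappa$ is path connected, the value of $\kappa$ at the base point of $Z$ can be deformed to a multiple of evaluation at the base point of $Y_\kappa$. By homotopy extension, $\kappa$ is homotopic to a based homomorphism $\kappa'$, and Lemma \ref{homotopy} gives $(\beta_n\kappa) \equiv (\beta_n\kappa')$. By Corollary \ref{realise}, the latter is equivalent to a homomorphism. If instead $Y_\kappa = [0,1]$, then $\beta_n\kappa$ is asymptotically equal to the functional calculus of the positive contraction to which it sends the co-ordinate function.

We may thus fix $n$ and evaluations $\sigma_0, \sigma_0', \sigma_\kappa$ such that
\[
\id \oplus \sigma_0 \approx_{F,\epsilon} \alpha_0\beta_n \oplus \sigma_0',
\]
and such that $\beta_n\kappa \oplus \sigma_\kappa$ is within $\epsilon$ of a homomorphism on $G_\kappa$. Here $\sigma_\kappa$ is absent if $Y_\kappa = [0,1]$. Otherwise $\kappa$ is injective, so by extension of pure states each character of $\Cf(Y_\kappa)$ occurs in $\kappa$ at some point of $Z$. Hence there is an evaluation $\omega$ of $\Cf(Z)$ such that each $\omega\kappa$ contains $\sigma_\kappa$ as a summand, up to unitary equivalence. Put $\beta = \beta_n \oplus \omega$. Then (a) holds, and after adding $\omega^{\oplus |\alpha_0|}$ to $\sigma_0$ we have
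\begin{equation}\label{one}
\id \oplus \sigma_0 \approx_{F,\epsilon} \alpha_0\beta \oplus \sigma_0'.
\end{equation}

Let $\sigma_1$ be the evaluation of Lemma \ref{split}, and put $m = |\sigma_1| + 1$ and $\sigma = \sigma_1 \oplus \sigma_0^{\oplus m}$. Given $t$, apply that lemma to $t-1$, and add the remaining copy of $\id$ to $R$. We get $\id^{\oplus t} \oplus \sigma_1 \approx_{F,\epsilon} \Lambda\ell_Z^* \oplus R$, with $R$ injective and of size $m$. Applying $R$ to \eqref{one} now gives
\[
\id^{\oplus t} \oplus \sigma \approx_{F,\epsilon} \Lambda\ell_Z^* \oplus R \oplus \sigma_0^{\oplus m} \approx_{F,\epsilon} \Lambda\ell_Z^* \oplus R\alpha_0\beta \oplus (\sigma_0')^{\oplus m}.
\]
Evaluations factor through $\ell_Z^*$, because $\ell_Z$ is onto, so the last summand can be absorbed into $\Lambda$. This proves (b), with $\alpha = R\alpha_0$.
\end{proof}

\subsection{The intertwining}

\begin{props}\label{bdg}
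If $\gamma = 0$, then $A$ has an AH decomposition whose spaces have dimension at most three.
\end{props}

\begin{proof}
Let $\mathcal{B}$ be the class of finite direct sums of algebras $\Mat_k(\Cf(Y))$, with $Y$ elementary or equal to $[0,1]$. For $B \in \mathcal{B}$, call a homomorphism $\alpha: B \to A_i$ admissible if it is block diagonal over each component of $X_i$, each block being the amplification of an admissible homomorphism applied to one summand of $B$.

We claim that for an admissible $\alpha: B \to A_i$, finite sets $G \subseteq B$ and $F \subseteq A_i$, and $\epsilon>0$, there are $j>i$, $B' \in \mathcal{B}$, a u.c.p.\ map $\beta: A_i \to B'$, a homomorphism $\psi: B \to B'$, an admissible $\alpha': B' \to A_j$, and a unitary $u \in A_j$ such that
\begin{equation}\label{triangles}
\|\beta\alpha(g) - \psi(g)\| < \epsilon, \qquad \|\alpha'\beta(f) - u\phi_{i,j}(f)u^*\| < \epsilon, \qquad g \in G, \ f \in F.
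\end{equation}

For each component $Z$ of $X_i$ of positive dimension, apply Lemma \ref{block} to the blocks of $\alpha$ over $Z$, the matrix entries of $F$ and $G$, and a sufficiently small tolerance. Call the results $Y_Z$, $\beta_Z$, and $\sigma_Z$. Put
\[
B' = \Mat_{m_i} \otimes \bigoplus_Z \big( \Mat_{|\beta_Z|}(\Cf(Y_Z)) \oplus \Cf[0,1] \big), \qquad
\beta(f) = \big( \beta_Z(f|_Z), \ f \circ \ell_Z \big)_Z.
\]
Here $Z$ runs over all components, and only the interval summand is present if $Z$ is a point. Lemma \ref{block}(a) provides $\psi$ on the first kind of summand. On the interval summands, $\beta\alpha$ is already a homomorphism.

Now obtain $j$ from Lemma \ref{share}, with $\sigma = \bigoplus_Z \sigma_Z$. Consider a term $\lambda^*(\id^{\oplus t_\lambda} \oplus \sigma)$ over a component $Z'$ of $X_j$. If $\lambda$ is constant on $Z'$, then this term is an evaluation. Otherwise $\lambda$ maps $Z'$ onto a component $Z$ of positive dimension, and the term is the sum of an evaluation and $\lambda^*(\id_{\Cf(Z)}^{\oplus t_\lambda} \oplus \sigma_Z)$. Evaluations factor exactly through the interval summands of $B'$. By Lemma \ref{block}(b), the remaining part factors approximately through $\beta$, up to unitary equivalence. The homomorphisms involved are admissible, since $\lambda^*: \Cf(Z) \to \Cf(Z')$ is injective. Summing over $\lambda$ and $Z'$ and amplifying gives $\alpha'$ and $u$, and the claim is proved.

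Start with $B_1 = \Cf[0,1]$ and any homomorphism $\alpha_1: B_1 \to A_1$, and apply the claim repeatedly with $\epsilon = 2^{-n}$. We obtain maps
\[
\alpha_n: B_n \to A_{i_n}, \qquad \beta_n: A_{i_n} \to B_{n+1}, \qquad \psi_n: B_n \to B_{n+1},
\]
and $\phi_n' = \mathrm{Ad}\, u_n \circ \phi_{i_n,i_{n+1}}$. The limit of $(A_{i_n},\phi_n')$ is again isomorphic to $A$. Choose the finite sets so that $F_n \supseteq \alpha_n(G_n)$ and $G_{n+1} \supseteq \beta_n(F_n)$. Also include in $F_n$ and $G_n$ the images of the first $n$ terms of a fixed dense sequence from each earlier algebra of the respective system. Then \eqref{triangles} gives an approximate intertwining in the sense of \cite{Ell}. The errors are summable and all the maps are linear contractions, so the $\alpha_n$ and $\beta_n$ induce mutually inverse linear contractions between the two limits. The one induced by the $\alpha_n$ is a homomorphism, whence $A \cong \lim (B_n,\psi_n)$.
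\end{proof}

This completes the case $\gamma = 0$ of Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite decomposition rank}

Because the smaller element in Proposition \ref{ob} is a projection, the following lemma is all that we need about decomposition rank.

\begin{lms}\label{drcomp}
Let $B$ be a separable unital C$^*$-algebra with $\dr B \leq n$. Let $p \in B$ be a projection and $b \in B$ a positive contraction, with $\tau(p) < \tau(b)$ for all $\tau \in \mathrm{T}(B)$. Then $p \precsim b^{\oplus (n+1)}$.
\end{lms}

\begin{proof}
By compactness there is $\delta>0$ with $\tau(p) + \delta < \tau(b)$ for all $\tau$. By \cite[Proposition 5.1 and Remark 5.2]{KW}, the approximations $(D_k,\psi_k,\varphi_k)$ which witness $\dr B \leq n$ can be chosen with the $\psi_k$ unital and asymptotically multiplicative. Take projections $q_k \in D_k$ with $\|q_k - \psi_k(p)\| \to 0$.

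If $\tau_k \in \mathrm{T}(D_k)$, then every weak$^*$ cluster point of $(\tau_k\psi_k)$ is a tracial state. So for large $k$ we have $\tau(q_k) + \delta < \tau(\psi_k(b))$ for all $\tau \in \mathrm{T}(D_k)$. The spectral projection $e$ of $\psi_k(b)$ for $[\delta,1]$ satisfies $\delta e \leq \psi_k(b) \leq e + \delta$. It therefore has larger rank than $q_k$ in each matrix summand, and there is $v \in D_k$ with $v^*v = q_k$ and $vv^* \leq \delta^{-1}\psi_k(b)$.

Put $\eta = 1/(2n+2)$, and take $k$ so large that also $\|\varphi_k\psi_k(b) - b\| < \delta\eta$ and $\|\varphi_k(q_k) - p\| < 1/2$. By the structure of order zero maps, $\varphi_k = \sum_{c=0}^n h_c\pi_c(\cdot)$, where $\pi_c: D_k \to B^{**}$ is a possibly non-unital homomorphism commuting with $h_c \in B_+$, and $h_c\pi_c(D_k) \subseteq B$. The elements $z_c = h_c^{1/2}\pi_c(v)$ lie in $B$, and
\[
\sum_{c=0}^n z_c^*z_c = \varphi_k(q_k), \qquad z_cz_c^* \leq \varphi_k(vv^*) \leq \delta^{-1}b + \eta.
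\]
The inequality gives $(z_c^*z_c - \eta)_+ \precsim (z_cz_c^* - \eta)_+ \precsim b$. The equality shows that $a = \sum_c (z_c^*z_c - \eta)_+$ satisfies $\|a - p\| < 1$. Hence $p \precsim a \precsim b^{\oplus (n+1)}$.
\end{proof}

\begin{props}\label{infdr}
If $\gamma>0$, then $\dr A = \infty$.
\end{props}

\begin{proof}
If $\dr A \leq n$, then Lemma \ref{drcomp} contradicts Proposition \ref{ob}, applied to $n+1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Real rank zero}

It remains to exclude real rank zero when $\gamma>0$. As in \cite[Section 7]{TW}, we compare traces at two diagonal points.

\begin{props}\label{rr}
If $\gamma>0$, then the projections of $A$ do not span a dense subspace. In particular, $A$ does not have real rank zero.
\end{props}

\begin{proof}
Choose distinct points $x,y$ in one component of $X$, and $f \in \Cf(X)$ with $f(x) = 0$ and $f(y) = 1$. With $\tr$ the normalised trace, the functional
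\[
\Delta_j(a) = \tr \, a(y,\ldots,y) - \tr \, a(x,\ldots,x)
\]
on $A_j$ has norm at most two. It vanishes on projections, since the two points lie in one component of $X_j$. The constant eigenvalue maps cancel in $\Delta_j(\phi_{1,j}(f \cdot 1))$, so this number is at least $N_{1,j}/M_{1,j} \geq \gamma$. Thus $f \cdot 1$ has distance at least $\gamma/2$ from the span of the projections of $A_j$, for every $j$. Each projection of $A$ is a limit of projections from the $A_j$, and the result follows.
\end{proof}

All five propositions used in the proof of Theorem \ref{main} are now established.

\end{document}
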